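\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{{\mathbb C}}

\numberwithin{equation}{section}

\title{Measuring Riemannian two-disks and two-spheres with rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Balacheff's theorem that a Riemannian two-disk maps onto a tree with short fibers of controlled topology. The proof, which cuts a conformal rectangle into smaller and smaller rectangles, also lowers the constants from $8.8$ to $5$ for disks and from $7.6$ to $5$ for spheres.
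\end{abstract}

\maketitle

\section{Introduction}

This note is about slicing a Riemannian two-disk or two-sphere into circles and $\theta$-graphs that are short compared with its area. Metrics are smooth, up to the boundary when there is one. Area is written $A(\cdot)$ and length is written $|\cdot|$. We prove the following statement on disks.

\begin{theorem}\label{th:maindisk}
Let $D$ be a Riemannian two-disk and let $\epsilon>0$. There is a continuous map from $D$ onto a trivalent tree whose fiber is $\partial D$ or an interior point over each terminal vertex, a simple closed curve over each interior point of an edge, and a $\theta$-graph over each trivalent vertex, and none of whose fibers is longer than
$$
(1+\epsilon)\,\max\left\{|\partial D|+\sqrt{A(D)},\; 5\sqrt{A(D)}\right\}.
$$
\end{theorem}

This contains the main theorem of F.~Balacheff \cite[Theorem 1.1]{Bal15}, which is the same statement with $4+11\sqrt3/4\simeq 8.8$ in place of $5$. An earlier result of Y.~Liokumovich \cite{Li14} gives such a map with the bound $|\partial D|+26\sqrt{A(D)}$.

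\medskip

The corresponding statement on spheres follows at once.

\begin{theorem}\label{th:mainsphere}
Let $M$ be a Riemannian two-sphere. There is a continuous map from $M$ onto a trivalent tree whose fiber is a point over each terminal vertex, a simple closed curve over each interior point of an edge, and a $\theta$-graph over each trivalent vertex, and all of whose fibers are shorter than $5\sqrt{A(M)}$.
\end{theorem}

Such maps were obtained with constant about $34$ by L.~Guth \cite{Gu05}, with constant $26$ in \cite{Li14}, and with constant $2\sqrt3+33/8\simeq 7.6$ in \cite{Bal15}. We refer to \cite{Li14,Bal15} for their applications to closed geodesics, to loops dividing the area, and to pants decompositions.\\

The proofs in \cite{Li14} and \cite{Bal15} are inductions on the area. They rest on a lemma of P.~Papasoglu \cite{Pap09} (later sharpened by S.~Allais \cite{All17}), which divides the area in a balanced way but does not control the shape of the pieces. In \cite{Bal15}, which follows the strategy of Y.~Liokumovich, A.~Nabutovsky and R.~Rotman \cite{LNR15}, this is paid for by a second induction that shortens the boundary through Besicovitch's lemma \cite{Bes52}, a sweep-out of arbitrary small planar disks, and a decomposition and regluing of annuli.

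None of these steps is needed if all the pieces are rectangles. We represent $D$ conformally as a Euclidean rectangle whose four sides have the same Riemannian length. By the Cauchy--Schwarz inequality, every subrectangle can be cut into two rectangles by a segment of Riemannian length at most about $\sqrt{A(D)}$. However often we cut, a piece has only four sides, and each of them lies in a single earlier cut or in a single side of $D$. So lengths do not accumulate, and the constant $5$ counts four sides and one cut. The only result used without proof is the classical conformal representation of a disk, which carries no estimate on lengths.

Most of the ingredients are borrowed. The choice of the cut is the length--area method of Gr\"otzsch, see \cite[Chapter 4]{Ahl73}. P.~Glynn-Adey and Y.~Liokumovich \cite{GL17} already combined uniformization, this method and repeated subdivision to sweep out surfaces by short one-cycles, without control on their topology. Dividing the boundary into four equal arcs before cutting is done in \cite{Pap09,LNR15,Li14,Bal15}, and a similar device is familiar from the grid theorem for planar graphs \cite{RST94}. Our way of joining two trees through a collar is the one used in \cite{Bal15} for Besicovitch cuts. What we add is the observation that conformal rectangles with four short sides form a class that is stable under cutting, so that a single induction suffices.\\

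Section \ref{sec:prelim} contains the two facts on rectangles that we need. It also restates Theorem \ref{th:maindisk} in terms of Balacheff's $\theta$-width and deduces Theorem \ref{th:mainsphere}. The induction is carried out in Section \ref{sec:disk}.

\section{Preliminaries}\label{sec:prelim}

A \emph{rectangle} is a product $Q\subset\C$ of two compact intervals of positive length. Its Euclidean perimeter is written $p(Q)$.

\subsection{Conformal rectangles and the length--area method}

Let $\Delta\subset\C$ be the closed unit disk. We use two classical theorems.

\begin{itemize}
\item \emph{Uniformization.} For any Riemannian disk $(D,g)$ there is a diffeomorphism $u:\Delta\to D$, smooth up to the boundary, such that $u^*g=\lambda^2|dz|^2$ for a smooth positive function $\lambda$ on $\Delta$. See for instance \cite{HM05}.

\item \emph{The Schwarz--Christoffel map.} For any four distinct points of $\partial\Delta$ there are a rectangle $R$ and a homeomorphism $\psi:R\to\Delta$ which sends the corners to these points and is the restriction of an elliptic function. See \cite[Chapter 6, \S 2.3]{Ahl79}, where the half-plane is used in place of $\Delta$. As this function has no pole in $R$, it is holomorphic in a neighborhood of $R$.
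\end{itemize}

\begin{lemma}\label{lem:conf}
Given four distinct boundary points of a Riemannian disk $(D,g)$, there are a rectangle $R$ and a smooth homeomorphism $\phi:R\to D$ sending the corners to these points, such that $\phi^*g=\rho^2|dz|^2$ for a continuous function $\rho:R\to[0,\infty)$.
\end{lemma}

\begin{proof}
Choose $\psi$ for the preimages of the four points under $u$. Then set $\phi=u\circ\psi$ and $\rho=(\lambda\circ\psi)\,|\psi'|$.
\end{proof}

We identify $D$ with $R$ through $\phi$. The Riemannian length of a segment $\sigma\subset R$ and the Riemannian area of a rectangle $Q\subset R$ are then
$$
|\sigma|=\int_\sigma\rho\,|dz| \qquad\text{and}\qquad A(Q)=\iint_Q\rho^2\,dx\,dy.
$$
The word \emph{length} will always refer to the Riemannian length.

\begin{lemma}\label{lem:cut}
Let $0<\eta<1/2$. Every rectangle $Q\subset R$ is divided by some segment $\sigma$ into two rectangles $Q'$ and $Q''$ in such a way that
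$$
|\sigma|\leq\sqrt{\frac{A(Q)}{1-2\eta}}
\qquad\text{and}\qquad
p(Q'),\,p(Q'')\leq\left(1-\frac\eta2\right)p(Q).
$$
\end{lemma}

\begin{proof}
After a Euclidean isometry, $Q=[0,w]\times[0,h]$ with $w\geq h$. Put $\sigma_x=\{x\}\times[0,h]$. By the Cauchy--Schwarz inequality,
$$
\int_0^w|\sigma_x|^2\,dx\leq\int_0^w h\int_0^h\rho(x,y)^2\,dy\,dx=h\,A(Q)\leq w\,A(Q).
$$
Hence $|\sigma_x|^2\leq A(Q)/(1-2\eta)$ for some $x\in[\eta w,(1-\eta)w]$, and we take $\sigma=\sigma_x$. Both pieces have Euclidean perimeter at most $p(Q)-2\eta w$, and $w\geq p(Q)/4$.
\end{proof}

\subsection{The $\theta$-width}

A \emph{trivalent tree} is a finite tree whose vertices have degree $1$ (the terminal vertices) or $3$. A \emph{$\theta$-graph} is a union of three simple arcs that have the same two endpoints and are otherwise disjoint.

\begin{definition}[after \cite{Li14,Bal15}]
Let $S$ be a disk or a sphere. A continuous map from $S$ onto a trivalent tree is a \emph{$\theta$-map} if
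\begin{enumerate}
\item when $S$ is a disk, $\partial S$ is the fiber over one terminal vertex, called the \emph{root};
\item the fiber over every other terminal vertex is a single interior point;
\item the fiber over every interior point of an edge is a simple closed curve;
\item the fiber over every trivalent vertex is a $\theta$-graph.
\end{enumerate}
If $S$ is Riemannian, its \emph{$\theta$-width} is $W_\theta(S)=\inf_f\sup_y|f^{-1}(y)|$, where $f$ ranges over the $\theta$-maps of $S$.
\end{definition}

In this language Theorem \ref{th:maindisk} is equivalent to the following inequality, proved in Section~\ref{sec:disk}.

\begin{theorem}\label{th:disk}
Every Riemannian disk $D$ satisfies
$$
W_\theta(D)\leq\max\left\{|\partial D|,\,4\sqrt{A(D)}\right\}+\sqrt{A(D)}.
$$
\end{theorem}

Likewise, Theorem \ref{th:mainsphere} amounts to the following consequence.

\begin{corollary}\label{cor:sphere}
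Every Riemannian sphere $M$ satisfies $W_\theta(M)<5\sqrt{A(M)}$.
\end{corollary}

\begin{proof}
A smooth simple closed curve $\gamma$ divides $M$ into two disks $D_1$ and $D_2$. Given a $\theta$-map on each of them, identify the two roots and merge the two adjacent edges into one. This yields a $\theta$-map of $M$ with the same fibers. Therefore
\begin{equation}\label{eq:glue}
W_\theta(M)\leq\max\{W_\theta(D_1),W_\theta(D_2)\}.
\end{equation}
Take for $\gamma$ a small circle, with $|\gamma|\leq4\sqrt{A(M)}$. Theorem \ref{th:disk} gives
$$
W_\theta(D_i)\leq4\sqrt{A(M)}+\sqrt{A(D_i)}<5\sqrt{A(M)}
$$
for $i=1,2$.
\end{proof}

\begin{remark}
One gains a little by choosing $\gamma$ as in \cite{Bal15}. For every $\delta>0$, Papasoglu's lemma \cite[Proposition 2.3]{Pap09} provides a simple closed curve of length at most $2\sqrt{3A(M)}+\delta$ that divides $M$ into two disks of area at most $\frac34A(M)$. It can be smoothed at an arbitrarily small cost in these bounds. Then \eqref{eq:glue} and Theorem \ref{th:disk} give $W_\theta(M)\leq\frac{5\sqrt3}{2}\sqrt{A(M)}$, where $\frac{5\sqrt3}{2}\simeq4.33$.
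\end{remark}

\section{Bounding the $\theta$-width of a disk}\label{sec:disk}

We now prove Theorem \ref{th:disk}.

\subsection{Reduction to rectangles with short sides}

Choose four points dividing $\partial D$ into arcs of equal length, and use Lemma \ref{lem:conf} to identify $D$ with a rectangle $R$ having these points as corners. Each side of $R$ has length $|\partial D|/4$. Fix $0<\eta<1/2$, put
$$
a=\sqrt{\frac{A(D)}{1-2\eta}},
$$
and fix a number $\ell>\max\{|\partial D|/4,\,a\}$. Call a rectangle $Q\subset R$ \emph{admissible} if each of its four sides has length less than $\ell$.

\begin{proposition}\label{prop:rect}
Every admissible rectangle has a $\theta$-map whose fibers have length at most $4\ell+a$.
\end{proposition}

Since $R$ is admissible, this gives $W_\theta(D)\leq4\ell+a$. Theorem \ref{th:disk} follows when $\ell$ decreases to $\max\{|\partial D|/4,\,a\}$ and then $\eta$ tends to $0$.

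We prove the proposition for an admissible rectangle $Q$ by induction on the least integer $n=n(Q)\geq0$ such that
$$
\left(1-\frac\eta2\right)^{n}p(Q)\,\max_R\rho\leq\ell.
$$
Translate the coordinates so that $Q=[-\alpha,\alpha]\times[-\beta,\beta]$, and define
$$
r:Q\to[0,1],\qquad r(x,y)=\max\left\{\frac{|x|}{\alpha},\frac{|y|}{\beta}\right\}.
$$
The fiber of $r$ over $0$ is the center of $Q$. Its fiber over $t\in(0,1]$ is the boundary of the rectangle $Q_t=tQ$.

\subsection{Small rectangles}

Suppose $n(Q)=0$. The function $r$ is a $\theta$-map onto the tree with one edge $[0,1]$, and its fibers have length at most $p(Q)\max_R\rho\leq\ell$.

\subsection{Inductive step}

Suppose $n(Q)\geq1$. Since $\rho$ is continuous, the lengths of the four sides of $Q_t$ depend continuously on $t$. So there is $s\in(0,1)$ such that $Q_t$ is admissible for all $t\in[s,1]$. By Lemma \ref{lem:cut}, a segment $\sigma$ with $|\sigma|\leq a<\ell$ divides $Q_s$ into two rectangles $Q'$ and $Q''$ of Euclidean perimeter at most $(1-\eta/2)\,p(Q)$, see Fig.~1.

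\medskip
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \t in {1,0.95,0.9,0.85}
  {\draw ({-4*\t},{-2*\t}) rectangle ({4*\t},{2*\t});}
\draw[line width=1.6pt] (-3.2,-1.6) rectangle (3.2,1.6);
\draw[line width=1.6pt] (-0.6,-1.6) -- (-0.6,1.6);
\node at (-1.9,0) {$Q'$};
\node at (1.4,0) {$Q''$};
\node[right] at (-0.6,0.8) {$\sigma$};
\node[right] at (4,0) {$\partial Q$};
\end{tikzpicture}

\smallskip
{\small\bf Fig.~1. The curves $\partial Q_t$ and, in bold, the graph $\partial Q_s\cup\sigma$.}
\end{center}
\medskip

Each side of $Q'$ or $Q''$ either equals $\sigma$ or is contained in a side of $Q_s$. Hence $Q'$ and $Q''$ are admissible. Moreover $n(Q'),n(Q'')\leq n(Q)-1$. By induction there are $\theta$-maps $f':Q'\to T'$ and $f'':Q''\to T''$ whose fibers have length at most $4\ell+a$.

Take the disjoint union of $T'$, $T''$ and the interval $[s,1]$, and identify the two roots and the endpoint $s$ to a single vertex $v$. The result is a trivalent tree $T$ in which $v$ has degree $3$. Define $f:Q\to T$ by
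$$
f=\begin{cases}
f' & \text{on } Q',\\
f'' & \text{on } Q'',\\
r & \text{on the collar } \{r\geq s\}.
\end{cases}
$$
These three closed sets cover $Q$, and wherever two of them meet, both formulas give $v$. So $f$ is well defined and continuous. Its fibers are as follows.
\begin{itemize}
\item Over $v$ the fiber is $\partial Q'\cup\partial Q''\cup\partial Q_s=\partial Q_s\cup\sigma$. This is a $\theta$-graph of length less than $4\ell+a$.
\item Over $t\in(s,1]$ the fiber is the simple closed curve $\partial Q_t$, of length less than $4\ell$. In particular $\partial Q$ is the fiber over the terminal vertex $1$, which is the new root.
\item Over any other point of $T$ the fiber is a fiber of $f'$ or $f''$ away from the root. It has the required topology and length by induction.
\end{itemize}
Thus $f$ is a $\theta$-map of $Q$ with fibers of length at most $4\ell+a$. This proves Proposition \ref{prop:rect}, and with it Theorems \ref{th:disk}, \ref{th:maindisk} and \ref{th:mainsphere}. \qed

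\end{document}
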